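\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{Cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\soc}{soc}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\cG}{\mathcal{GL}}
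\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rH}{\mathrm H}
\newcommand{\cotens}{\mathbin{\square}}

\title{The quantum symmetries of Koszul Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16T05, 16S37, 16E65, 16W50}
\keywords{cogroupoid, universal quantum group, Koszul algebra, Gorenstein algebra, Morita--Takeuchi equivalence, 2-cocycle twist}

\begin{document}

\begin{abstract}
We classify Koszul Gorenstein algebras up to quantum-symmetric equivalence. The classes are indexed by pairs of nonnegative integers $(m|n)$, and each class contains the coordinate ring of the superspace of that dimension. This carries a theorem of Raedschelders and Van den Bergh from noncommutative projective spaces to, among others, canonical curves and Calabi--Yau varieties. We also compute the cohomology of Manin's universal quantum groups of these algebras, and show that commutative Koszul Gorenstein algebras with the same Hilbert series are 2-cocycle twists of each other.
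\end{abstract}

\maketitle

\section{Introduction}

This paper determines when two Koszul Gorenstein algebras have the same quantum symmetries. Manin \cite{Manin} attached to a graded algebra $A$ the Hopf algebra $\uaut(A)$ that coacts on it universally. When $A$ is the homogeneous coordinate ring of a projective variety, he proposed to study $\uaut(A)$ as a ``hidden symmetry'' of the variety (see \cite[\S 13.8]{Manin} and the survey \cite{RVdB18}). The difficulty is that $\uaut(A)$ arises from a bialgebra by adjoining infinitely many generators and relations, so that it is not even clear whether it collapses. The existing structure theory, such as \cite{CWW,RVdB17,WW}, concerns Artin--Schelter (AS) regular algebras and their Koszul duals. The only commutative AS-regular algebras are the polynomial rings.

Two graded algebras $A$ and $B$ are \emph{quantum-symmetrically equivalent} if some monoidal equivalence $\comod(\uaut(A))\cong\comod(\uaut(B))$ takes $A$ to $B$. This notion is due to Huang, Nguyen, Ure, Vashaw, Veerapen and Wang, who posed the problem of describing the equivalence classes \cite[Goal B]{Twist}. Raedschelders and Van den Bergh had shown that, for a Koszul AS-regular algebra $A$, the monoidal category $\comod(\uaut(A))$ depends only on the global dimension of $A$ \cite[Theorem 7.2.3]{RVdB17}. In \cite{Cog}, this was recast as the connectivity of part of a cogroupoid $\cG_m$ of preregular forms, and was reproved from that point of view for $m=2$. It was then shown that the Koszul AS-regular algebras of a given dimension make up an entire equivalence class \cite{Twist,Super}. All these arguments rest on the quantum determinant, which sits at the top of a finite Koszul resolution. We remove the finiteness of the resolution.

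\begin{introdefn}[Definition \ref{def:type}]
A Koszul algebra $A$ is \emph{Gorenstein of type $(m|n)$} if, on both sides, $\Ext^i_A(\kk,A)=0$ for $i\neq m$ and $\Ext^m_A(\kk,A)\cong\kk(m-n)$.
\end{introdefn}

No noetherian or growth condition is imposed. The basic example is the coordinate ring
\[
S_{m|n}=\kk[x_1,\dots,x_m]\ot\Lambda(y_1,\dots,y_n)
\]
of a superspace. We construct a cogroupoid $\cG_{m|n}$ whose objects are the algebras of type $(m|n)$, and prove that it is connected. This gives our main result.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $A$ be a Koszul Gorenstein algebra of type $(m|n)$ over any field. A graded algebra $B$ is quantum-symmetrically equivalent to $A$ if and only if $B$ is Koszul Gorenstein of type $(m|n)$. Moreover, the isomorphism classes of such algebras $B$ are in bijection with those of left Galois objects over $\uaut(A)$.
\end{introthm}

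The case $n=0$ is the AS-regular case recalled above, and the case $m=0$ is its Koszul dual. The theorem is new for $m,n\geq1$. It shows, for instance, that all Calabi--Yau varieties of a given dimension, in sufficiently positive embeddings, have the same quantum symmetries as a superspace. The statement has a precedent in the work of Ph\`ung H\`o Hai \cite{Hai}, who showed that the comodule category of the much smaller quantum group of a Hecke symmetry depends only on its parameter and its birank.

The proof also computes the cohomology of $\uaut(A)$. This bears on the question, studied in \cite{CWW,WW}, of which homological properties pass from an algebra to its universal quantum group.

\begin{introthm}[Theorem \ref{thm:ext}, Corollary \ref{cor:gldim}]
If $A$ is Koszul Gorenstein of type $(m|n)$ with $m\geq1$, then $\Ext^i_{\uaut(A)}(\kk,\kk)$ is the degree zero part of the Hochschild cohomology $\HH^i(A)$ for all $i$. If $A$ is Koszul AS-regular of dimension $m$, then $\uaut(A)$ has global dimension $m$.
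\end{introthm}

From the same computation we deduce that, for $m\geq1$, every graded formal deformation of $A$ is given by a 2-cocycle on $\uaut(A)$. In the commutative case this leads to a complete criterion.

\begin{introthm}[Theorem \ref{thm:twist}]
Two commutative Koszul Gorenstein algebras are 2-cocycle twists of each other if and only if they have the same Hilbert series.
\end{introthm}

Thus any two complex curves of the same genus whose canonical rings are quadratic differ by a 2-cocycle twist.

As in \cite{Cog}, we prove that a bi-Galois object is nonzero by producing a module over it. Such a module amounts to a $B$-$A$-bimodule that is free on both sides. We obtain one from $B\ot A$ by attaching infinitely many cells in the derived category, in the manner of Bousfield localization \cite{Neeman}. The cells are modeled on Orlov's two decompositions of the derived category of a Gorenstein algebra \cite{Orlov}. The idea of controlling such a colimit by keeping the cells in positive degrees appears in Rickard's work \cite{Rickard}. Here the Koszul and Gorenstein conditions provide exactly the estimate that this requires (Lemma \ref{lem:step}). The proof of Theorem \ref{intro:main} does not use \cite{RVdB17}.

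\section{Preliminaries}

We work over an arbitrary field $\kk$. A \emph{graded algebra} is connected and finitely generated in degree one. Modules over graded algebras are graded, morphisms have degree zero, $\Ext_A(\kk,-)$ carries its usual internal grading, and $(-)^*$ is the graded dual.

A complex $X$ of graded vector spaces has a cohomological and an internal grading, with shifts $X[s]^i=X^{i+s}$ and $X(s)_j=X_{j+s}$. Subscripts, as in $X_{<0}$, always refer to the internal grading. We say that $X$ \emph{lives in} a set of degrees if $\rH^*(X)_j=0$ for all $j$ outside that set. We put
\[
\inf X=\inf\{i\mid \rH^i(X)\neq0\}\qquad\text{and}\qquad \lambda(X)=\inf\{i+j\mid \rH^i(X)_j\neq0\}.
\]
Both are $+\infty$ when $X$ is acyclic.

\subsection{Koszul Gorenstein algebras}

Our reference for Koszul algebras is \cite{PP}. Let $A=TV/(R)$ be Koszul, with Koszul dual $A^!=TV^*/(R^\perp)$, where $V^*\ot V^*$ is paired with $V\ot V$ factor by factor. We write
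\[
K_p(A)=(A^!_p)^*=\bigcap_{a+b+2=p}V^{\ot a}\ot R\ot V^{\ot b}\subseteq V^{\ot p}.
\]
Let $\{x_r\}$ and $\{x^r\}$ be dual bases of $V$ and $V^*$. For a bounded below complex $M$ of left $A$-modules, the Koszul resolution gives
\begin{equation}\label{eq:koszul}
\RHom_A(\kk,M)=A^!\ot M,\qquad d(f\ot v)=\sum_r x^rf\ot x_rv+(-1)^pf\ot dv\quad (f\in A^!_p).
\end{equation}
Here $A^!_p$ has cohomological degree $p$ and internal degree $-p$. There is a mirror formula for right modules.

\begin{defn}\label{def:type}
A Koszul algebra $A$ is \emph{Gorenstein of type $(m|n)$} if both $\RHom_A(\kk,A)$ and $\RHom_{A^\op}(\kk,A)$ are isomorphic to $\kk(\ell)[-m]$, where $\ell=m-n$.
\end{defn}

This includes every Koszul algebra that is AS-Gorenstein of injective dimension $m$ and Gorenstein parameter $\ell$. We will not need the finiteness of the injective dimension.

\begin{lemma}\label{lem:type}
Let $A$ be Koszul Gorenstein of type $(m|n)$.
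\begin{enumerate}
\item We have $m,n\geq0$. The algebra $A^\op$ has type $(m|n)$, and $A^!$ has type $(n|m)$.
\item We have $n=0$ if and only if $A$ has finite global dimension, that is, $A$ is AS-regular. In this case the global dimension is $m$, so that $A^!_p=0$ for $p>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:koszul}, the definition says that left and right multiplication by $\sum x^r\ot x_r$ on $A^!\ot A$ each have one-dimensional cohomology, located at $A^!_m\ot A_n$. This proves (1). If $A^!$ has top degree $d$, then $A^!_d\ot A_0$ survives in cohomology, so $(m|n)=(d|0)$. Conversely, let $n=0$ and $E=A^!$. By (1), $\Ext^1_E(X,E)=0$ for all finite-dimensional $X$. Hence the embedding $\kk(-m)\to E$ extends to $E^*(-m)$, which is an increasing union of finite-dimensional submodules. The extension is injective, since it is injective on the socle. Thus $E_p=0$ for $p>m$.
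\end{proof}

\begin{Ex}\label{ex:types}
Types add under tensor products, so $S_{m|n}$ has type $(m|n)$. A commutative Koszul algebra has type $(m|n)$ exactly when it is Gorenstein of Krull dimension $m$ and has Hilbert series $q(t)/(1-t)^m$ with $\deg q=n$. We list some instances over $\mathbb C$.
\begin{enumerate}
\item A complete intersection of $n$ quadrics in $m+n$ variables has type $(m|n)$.
\item The canonical ring of a smooth projective curve of genus at least five that is not hyperelliptic, trigonal or a plane quintic is Koszul \cite{PaPu}. It has type $(2|3)$.
\item Let $X$ be smooth and projective of dimension $d\geq1$, with $\omega_X\cong\cO_X$ and $\rH^i(X,\cO_X)=0$ for $0<i<d$. The section ring of a sufficiently high power of an ample line bundle on $X$ is Koszul \cite{ERT}. It has type $(d+1|d+1)$.
\end{enumerate}
\end{Ex}

\subsection{Manin's universal quantum groups and cogroupoids}

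For a graded algebra $A$, we denote by $\uaut(A)$ the universal Hopf algebra $H$ with a coaction $A\to A\ot H$ that is an algebra map and preserves the grading. We write $\comod(H)$ for the category of right $H$-comodules.

\begin{defn}\cite[Definition A]{Twist}
Graded algebras $A$ and $B$ are \emph{quantum-symmetrically equivalent} if there is a $\kk$-linear monoidal equivalence $\comod(\uaut(A))\to\comod(\uaut(B))$ that takes $A$ to $B$ as a graded comodule algebra.
\end{defn}

A \emph{left $H$-Galois object} is a nonzero left $H$-comodule algebra $T$ for which the canonical map $T\ot T\to H\ot T$ is bijective. Every colinear algebra map between Galois objects is an isomorphism. Applying $X\cotens_H-$ to the canonical map shows that, for $X\in\comod(H)$, multiplication gives a bijection
\begin{equation}\label{eq:descent}
(X\cotens_HT)\ot T\xrightarrow{\ \sim\ }X\ot T.
\end{equation}
A \emph{fiber functor} is an exact faithful $\kk$-linear monoidal functor from finite-dimensional comodules to finite-dimensional vector spaces. By \cite{Ulbrich}, the assignment $T\mapsto-\cotens_HT$ is an equivalence between left Galois objects and fiber functors. See also \cite{Bichon14,Sch}.

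A \emph{cogroupoid} $\mathcal C$ \cite{Bichon14} has an algebra $\mathcal C(X,Y)$ for each pair of objects. These come with coassociative algebra maps $\Delta:\mathcal C(X,Y)\to\mathcal C(X,Z)\ot\mathcal C(Z,Y)$, counits $\varepsilon:\mathcal C(X,X)\to\kk$ that are algebra maps, and linear maps $S:\mathcal C(X,Y)\to\mathcal C(Y,X)$ such that
\begin{equation}\label{eq:antipode}
\sum S(a_1)a_2=\varepsilon(a)1\qquad\text{and}\qquad\sum a_1S(a_2)=\varepsilon(a)1
\end{equation}
whenever $a\in\mathcal C(X,X)$ and $\Delta(a)=\sum a_1\ot a_2\in\mathcal C(X,Y)\ot\mathcal C(Y,X)$. It is \emph{connected} if all the algebras $\mathcal C(X,Y)$ are nonzero.

\begin{thm}\cite[Proposition 2.8, Theorem 2.12]{Bichon14}\label{thm:bichon}
In a connected cogroupoid, $\mathcal C(X,Y)$ is a bi-Galois object for the Hopf algebras $\mathcal C(X,X)$ and $\mathcal C(Y,Y)$, and cotensoring with it is a monoidal equivalence $\comod(\mathcal C(X,X))\to\comod(\mathcal C(Y,Y))$.
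\end{thm}

\subsection{2-cocycle twists}

A (right) \emph{2-cocycle} on a Hopf algebra $H$ is a convolution invertible form $\sigma:H\ot H\to\kk$ with $\sigma(1,-)=\sigma(-,1)=\varepsilon$ and
\[
\sum\sigma(x_1y_1,z)\,\sigma(x_2,y_2)=\sum\sigma(x,y_1z_1)\,\sigma(y_2,z_2).
\]
The \emph{twist} $A_\sigma$ of a right $H$-comodule algebra $A$ has the product $a\cdot_\sigma b=\sum a_0b_0\,\sigma(a_1,b_1)$. In particular, $H_\sigma$ is a left $H$-Galois object, and $A\cotens_HH_\sigma\cong A_\sigma$. The following is well known; compare \cite{EG}.

\begin{lemma}\label{lem:cleft}
A left $H$-Galois object $T$ is isomorphic to some $H_\sigma$ if and only if the fiber functor $-\cotens_HT$ preserves dimensions.
\end{lemma}

\begin{proof}
By \cite{DT}, the first condition holds if and only if $T\cong H$ as left comodules. The comodule $T$ is injective because $T\ot T\cong H\ot T$. It is therefore determined by its socle, that is, by the dimensions of the spaces $\Hom^H(X^*,T)=X\cotens_HT$ for simple $X$.
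\end{proof}

\subsection{Local cohomology of bimodules}

Let $A$ and $B$ be Koszul, and let $\cD^+$ be the bounded below derived category of graded $B$-$A$-bimodules. Put
\[
h_L=\RHom_B(\kk,-)\qquad\text{and}\qquad h_R=\RHom_{A^\op}(\kk,-).
\]
An element is \emph{left torsion} if it is killed by some $B_{\geq r}$. Let $\Gamma_L$ be the derived functor of the left torsion submodule, with its natural triangle $\Gamma_LM\to M\to Q_LM$. We define $\Gamma_R$ and $Q_R$ using the right action. The following properties are standard (compare \cite[\S4]{VdB}), but we include the proofs because our algebras need not be noetherian.

\begin{lemma}\label{lem:local}
The following hold for $M\in\cD^+$, and also with the two sides interchanged.
\begin{enumerate}
\item We have $\lambda(h_LM)\geq\lambda(M)$. If $M$ lives in degrees $\leq a$, then so does $h_LM$.
\item We have $h_LQ_LM=0$. If $\rH^*(M)$ is left torsion, then $\Gamma_LM\to M$ is an isomorphism.
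\item We have $h_R\Gamma_LM\cong\Gamma_Lh_RM$ and $h_RQ_LM\cong Q_Lh_RM$ as complexes of left $B$-modules.
\item If $\rH^i(h_LM)_{>a}=0$ for given $i$ and $a$, then $\rH^i(\Gamma_LM)_{>a}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), filter \eqref{eq:koszul} by $p$. The filtration is finite in each cohomological degree, and $B^!_p\ot\rH^i(M)_j$ has bidegree $(i+p,j-p)$.

Now represent $M$ by a bounded below complex of injective bimodules. Its terms $I$ are injective left $B$-modules. The module $J=B^*\ot\soc I$ is a torsion essential extension of $\soc I$, so it embeds in the torsion submodule $I'$ of $I$. Since $\Ext^{>0}_B(\kk,J)=0$, the torsion module $I'/J$ has zero socle, and so $I'=J$. Hence $h_L(I/I')=0$, and $h_LQ_LM=0$. If $\rH^*(M)$ is torsion, then the lowest nonzero cohomology of $Q_LM$ would be a torsion module with zero socle. This proves (2). Next, $h_RM=M\ot A^!$ is a bounded below complex of injective left $B$-modules whose torsion subcomplex is $h_R\Gamma_LM$. This proves (3). Finally,
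\begin{equation}\label{eq:colim}
\rH^i(\Gamma_LM)=\varinjlim_r\Ext^i_B(B/B_{\geq r},M).
\end{equation}
The composition factors of $B/B_{\geq r}$ are modules $\kk(-s)$ with $s\geq0$, and $\Ext^i_B(\kk(-s),M)_j=\rH^i(h_LM)_{j+s}$. This proves (4).
\end{proof}

\section{The cogroupoids associated to Koszul Gorenstein algebras}

In this section, we construct the cogroupoid $\cG_{m|n}$, prove that it is connected, and deduce Theorem \ref{intro:main}.

\subsection{Construction of the cogroupoid $\cG_{m|n}$}

Let $A$ and $B$ be graded algebras and let $T$ be any algebra. Consider an algebra map $\rho:B\to A\ot T$ with $\rho(B_j)\subseteq A_j\ot T$ for all $j$. In bases $\{a_r\}$ of $A_j$ and $\{b_s\}$ of $B_j$, write
\[
\rho(b_s)=\sum_ra_r\ot z_{rs}\qquad\text{and}\qquad\mathbb A_j=(z_{rs}).
\]

\begin{defn}
We call $\rho$ a \emph{$T$-isomorphism} if each of the (possibly rectangular) matrices $\mathbb A_j$ has a two-sided inverse over $T$. We denote by $\cG(A,B)$ the universal algebra $T$ equipped with a $T$-isomorphism $B\to A\ot T$.
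\end{defn}

Thus $\cG(A,B)$ is generated by the entries of the matrices $\mathbb A_j^{\pm1}$, and an algebra map out of it is determined by the images of the $\mathbb A_j$. It is a universal localization of Manin's algebra of homomorphisms from $B$ to $A$ \cite{Manin}, and it may be zero.

\begin{defn}
A graded $B$-$A$-bimodule $M$ is \emph{bifree} if the action maps $B\ot M_0\to M$ and $M_0\ot A\to M$ are bijective.
\end{defn}

\begin{lemma}\label{lem:bifree}
The functor $U\mapsto U\ot A$, with $b_s(u\ot a)=\sum_rz_{rs}u\ot a_ra$, is an exact equivalence from left $\cG(A,B)$-modules to the full subcategory of bifree bimodules.
\end{lemma}

\begin{proof}
A graded left $B$-action on $U\ot A$ that commutes with $A$ is the same as a graded algebra map $B\to A\ot\End_\kk(U)$. The action map $B_j\ot U\to U\ot A_j$ is then multiplication by $\mathbb A_j$ on columns with entries in $U$.
\end{proof}

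For a general algebra, Manin's construction goes on to invert the transposes of the matrices $\mathbb A_j^{-1}$, and so on indefinitely. The Gorenstein condition makes this unnecessary.

\begin{lemma}\label{lem:transpose}
Let $A$ and $B$ be Koszul Gorenstein of the same type, and let $\rho:B\to A\ot T$ be a $T$-isomorphism. Then the transposed matrices $\mathbb A_j^t$ are invertible over $T$. Equivalently, the $\mathbb A_j$ are invertible over $T^\op$.
\end{lemma}

\begin{proof}
We start with an observation. Let $X$ be a left $B$-module such that $X_{>-\ell}=0$ and $h_LX$ lives in degree $-\ell$. Then the $B$-linear map
\[
\phi:X\to B^*\ot X_{-\ell},\qquad \phi(x)(b)=(bx)_{-\ell},
\]
is bijective. Indeed, its kernel and cokernel are concentrated in degrees $<-\ell$, so it suffices to see that their socles vanish. For the kernel this is clear. For the cokernel it follows from the long exact sequence, because $h_L(B^*\ot X_{-\ell})$ also lives in degree $-\ell$.

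By Lemma \ref{lem:local}(4), $\Gamma_RA=I[-m]$ for an $A$-bimodule $I$ with $I_{>-\ell}=0$. Let $M$ be a bifree $B$-$A$-bimodule. Since $M$ is free on the right, \eqref{eq:colim} gives $\Gamma_RM=(M\ot_AI)[-m]$. Since $M$ is free on the left, $h_LM=M_0(\ell)[-m]$, which is right torsion. By Lemma \ref{lem:local}(2) and (3),
\[
h_L(M\ot_AI)[-m]\cong\Gamma_Rh_LM\cong h_LM.
\]
So the observation applies to $X=M\ot_AI$. The case $M=B=A$ shows that $I\cong A^*(\ell)$ as a left module. Now take $M=T\ot A$, so that $X\cong T\ot A^*(\ell)$. In degree $-\ell-j$, the bijection $\phi$ is given in the dual bases by $u\ot a_r^*\mapsto\sum_sb_s^*\ot z_{rs}u$. This is multiplication by $\mathbb A_j^t$.
\end{proof}

\begin{proposition}\label{prop:cogroupoid}
The algebras $\cG(A,B)$, with $A$ and $B$ Koszul Gorenstein of type $(m|n)$, form a cogroupoid $\cG_{m|n}$. We have $\cG(A,A)=\uaut(A)$, and this Hopf algebra has a bijective antipode.
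\end{proposition}

\begin{proof}
Composing the universal maps $B\to C\ot\cG(C,B)$ and $C\to A\ot\cG(A,C)$ multiplies their matrices. This defines $\Delta$, with $\Delta(z_{rs})=\sum_kz_{rk}\ot z_{ks}$. The identity of $A$ defines $\varepsilon$. Coassociativity and the counit axioms are clear on the $\mathbb A_j$.

Let $T=\cG(B,A)$, with universal map $A\to B\ot T$ and matrices $\mathbb A_j$. The inverses $\mathbb A_j^{-1}$ describe the right $B$-action on the bifree bimodule $T\ot B\cong A\ot T$, so they define an algebra map $B\to A\ot T^\op$. Viewed as a map $B^\op\to A^\op\ot T$, it is a $T$-isomorphism. By Lemma \ref{lem:transpose}, the map $B\to A\ot T^\op$ is therefore a $T^\op$-isomorphism. We obtain an algebra map
\[
S:\cG(A,B)\to\cG(B,A)^\op,\qquad S(\mathbb A_j)=\mathbb A_j^{-1}.
\]
Put $\mathbb B_j=(\mathbb A_j^{-1})^t$. The maps $\Delta$ and $\varepsilon$ are given on $\mathbb B_j$ by the same matrix formulas as on $\mathbb A_j$. Applying the antihomomorphism $S$ to the relations that define $\mathbb A_j^{-1}$ gives $S(\mathbb B_j)=\mathbb B_j^{-1}$. Hence \eqref{eq:antipode} holds on the entries of $\mathbb A_j$ and $\mathbb B_j$, and so on the algebra that they generate.

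The coefficient matrix of a finite-dimensional comodule over a Hopf algebra is invertible. Thus the Hopf algebra $\cG(A,A)$ has the universal property of $\uaut(A)$. Finally, by Lemma \ref{lem:transpose}, a $T$-isomorphism $A^\op\to A^\op\ot T$ is the same as a $T^\op$-isomorphism $A\to A\ot T^\op$. So the bialgebra $\cG(A,A)^\op\cong\cG(A^\op,A^\op)$ has an antipode, which means that the antipode of $\cG(A,A)$ is bijective.
\end{proof}

For $m\geq2$ and $n=0$, the objects are superpotential algebras, and $\cG(A,A)$ is, up to the side of the coaction, the Hopf algebra $\cG_m(e)$ of \cite{CWW,Cog}. We will also need Koszul duality. Write $A^\dagger=(A^!)^\op$, so that $A^{\dagger\dagger}=A$.

\begin{lemma}\label{lem:dual}
If $A$ and $B$ are Koszul and $\cG(A,B)\neq0$, then $\cG(B^\dagger,A^\dagger)\neq0$.
\end{lemma}

\begin{proof}
Let $T=\cG(A,B)$. Applying $\mathbb A_1$ in each tensor factor gives bijections $B_1^{\ot p}\ot T\to A_1^{\ot p}\ot T$. For $p=2$, this bijection maps $K_2(B)\ot T$ onto $K_2(A)\ot T$, because $\mathbb A_2$ is invertible. Taking intersections, we get bijections $K_p(B)\ot T\to K_p(A)\ot T$ for all $p$. The transposes of their matrices define an algebra map $A^!\to B^!\ot T$ and are invertible over $T^\op$. They therefore define a $T^\op$-isomorphism $A^\dagger\to B^\dagger\ot T^\op$.
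\end{proof}

\subsection{Connectivity of $\cG_{m|n}$}

Until Theorem \ref{thm:connected}, we fix Koszul Gorenstein algebras $A$ and $B$ of type $(m|n)$ with $m\geq1$, and put $\ell=m-n$. Let $\cD\subseteq\cD^+$ consist of the complexes whose cohomology is bounded below in the internal grading as well. We represent its objects by complexes that are bounded below in both gradings. Let $\cD(B)$ be the analogous category of left $B$-modules.

\begin{defn}
An object $M\in\cD$ is \emph{saturated} if $h_LM$ and $h_RM$ live in degrees $\leq-\ell$. It is \emph{pure} if they live in degree $-\ell$. It is \emph{negligible} if $\Hom_{\cD}(M,Y)=0$ for all pure $Y$.
\end{defn}

Each of these classes is closed under shifts and cones. Our aim is to make $B\ot A$ pure without making it zero. The first lemma isolates the part of $h_LM$ below degree $-\ell$.

\begin{lemma}\label{lem:N}
There is an endofunctor $N$ of $\cD(B)$ and a natural map $N(M)\to M$ with the following properties.
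\begin{enumerate}
\item The cone of $N(M)\to M$ lives in degrees $\geq0$.
\item The map $h_LN(M)\to h_LM$ identifies $h_LN(M)$ with $(h_LM)_{<-\ell}$.
\item We have $\inf N(M)\geq\inf(h_LM)_{<-\ell}-m$.
\item Suppose that $Y\in\cD(B)$ and $h_LY$ lives in degree $-\ell$. Then each $\rH^i(Y)$ is free and generated in degree zero, and $\Hom_{\cD(B)}(N(M),Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{x_r\}$ be a basis of $B_1$. Consider the complex of $B$-bimodules $\mathcal E=B\ot B^!\ot B$ with
\[
d(b'\ot f\ot b)=\sum_r\big(b'\ot x^rf\ot x_rb-(-1)^p\,b'x_r\ot fx^r\ot b\big)\qquad(f\in B^!_p).
\]
By \eqref{eq:koszul} and its mirror, both $\kk\ot_B\mathcal E$ and $\mathcal E\ot_B\kk$ are quasi-isomorphic to $\kk(\ell)[-m]$. A complex of graded free modules, each of them bounded below, is the direct sum of a contractible complex and a minimal one. Hence $\mathcal E$ is homotopy equivalent to $B(\ell)[-m]$, both as a complex of left modules and as a complex of right modules. It follows that $\Theta=\rH^m(\mathcal E)$ is free on both sides on one generator of degree $-\ell$, so it is an invertible bimodule. It also follows that the bimodule maps $\mathcal E\leftarrow\tau^{\leq m}\mathcal E\to\Theta[-m]$ are homotopy equivalences of right modules. They remain quasi-isomorphisms after applying $-\ot_BM$, and we get a natural isomorphism in the derived category
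\[
M\cong\widetilde M:=\Theta^{-1}\ot_B\mathcal E\ot_BM[m].
\]

As a left module, $\widetilde M=B(-\ell)\ot h_LM[m]$, with $h_LM=B^!\ot M$. Its differential is that of $h_LM$ plus a term that lowers the internal degree of the factor $h_LM$ by one. So the submodules $\Phi_j=B(-\ell)\ot(h_LM)_{\leq j}[m]$ are subcomplexes. They exhaust $\widetilde M$, and in each cohomological degree they vanish for $j\ll0$. The same two statements hold after applying $h_L$, so the associated spectral sequences converge. We have
\begin{equation}\label{eq:layers}
\Phi_j/\Phi_{j-1}=B(-\ell)\ot(h_LM)_j[m]\qquad\text{and}\qquad h_L(\Phi_j/\Phi_{j-1})\cong(h_LM)_j,
\end{equation}
where $(h_LM)_j$ is placed in internal degree $j$. In particular, each $\Phi_j$ takes quasi-isomorphisms in $M$ to quasi-isomorphisms.

Set $N(M)=\Phi_{-\ell-1}$. The quotient $\widetilde M/N(M)=B(-\ell)\ot(h_LM)_{\geq-\ell}[m]$ is concentrated in degrees $\geq0$. This gives (1), and shows that $N(M)\in\cD(B)$. By \eqref{eq:layers}, $h_LN(M)$ lives in degrees $<-\ell$ and $h_L(\widetilde M/N(M))$ lives in degrees $\geq-\ell$, which gives (2). Part (3) and the first assertion of (4) are immediate from \eqref{eq:layers}. Finally, $N(N(M))\to N(M)$ is an isomorphism by (2) and \eqref{eq:layers}, whereas $N(Y)=0$. By naturality, every map $N(M)\to Y$ is zero.
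\end{proof}

By Lemma \ref{lem:N}(4) and its mirror, an object of $\cD$ is pure if and only if all its cohomology bimodules are bifree; the ``if'' part follows from the Gorenstein condition. The second lemma removes the parts of $h_LM$ and $h_RM$ above degree $-\ell$.

\begin{lemma}\label{lem:sat}
For $M\in\cD$ there is a triangle $W\to M\to M^\sharp$ in $\cD$ such that $M^\sharp$ is saturated, and $W$ is negligible and lives in degrees $>-\ell$. If
\begin{equation}\label{eq:hyp}
\inf(h_LM)_{>-\ell}\geq m,\qquad\inf(h_RM)_{>-\ell}\geq m,\qquad\inf(h_Lh_RM)_{>-\ell}\geq m+1,
\end{equation}
then $\inf W[1]\geq0$ and $\lambda(W[1])\geq n$.
\end{lemma}

\begin{proof}
Complete $M\to Q_RQ_LM$ to a triangle $G\to M\to Q_RQ_LM$. Let $W$ be the subcomplex $G_{>-\ell}$, and let $M^\sharp$ be the cone of $W\to M$. There are triangles
\begin{gather*}
G/W\to M^\sharp\to Q_RQ_LM,\qquad \Gamma_LM\to G\to\Gamma_RQ_LM,\\
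\Gamma_RM\to\Gamma_RQ_LM\to\Gamma_R\Gamma_LM[1].
\end{gather*}
Both $h_L$ and $h_R$ kill $Q_RQ_LM$, by Lemma \ref{lem:local}(2) and (3). So the first triangle and Lemma \ref{lem:local}(1) show that $M^\sharp$ is saturated.

By the second triangle, $W$ is an extension of two complexes that live in degrees $>-\ell$, one with left torsion and one with right torsion cohomology. Let $C$ be the former. The natural map $(\Gamma_LC)_{>-\ell}\to C$ is an isomorphism, whereas $(\Gamma_LY)_{>-\ell}=0$ for pure $Y$ by Lemma \ref{lem:local}(4). Hence $C$ is negligible. The same argument applies to the latter complex, so $W$ is negligible.

Assume \eqref{eq:hyp}. Lemma \ref{lem:local}(4) gives $\inf(\Gamma_LM)_{>-\ell}\geq m$ and $\inf(\Gamma_RM)_{>-\ell}\geq m$. Using it twice, together with $h_R\Gamma_L\cong\Gamma_Lh_R$, we also get $\inf(\Gamma_R\Gamma_LM)_{>-\ell}\geq m+1$. The last two triangles now give $\inf W\geq m$. Therefore $\inf W[1]\geq m-1\geq0$ and $\lambda(W[1])\geq(m-1)+(1-\ell)=n$.
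\end{proof}

Each of these corrections disturbs what the other has achieved, so they have to be repeated infinitely often. The following conditions are preserved along the way.

\begin{defn}
A saturated object $M\in\cD$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $\inf M\geq0$, and $M$ lives in degrees $\geq\min(0,1-\ell)$;
\item[(b)] $\lambda(M_{<0})\geq n$;
\item[(c)] in case $n\geq1$, also $\lambda(h_LM)\geq n$ and $\lambda(h_RM)\geq n$.
\end{itemize}
A morphism in $\cD$ is an \emph{enlargement} if its cone $C$ is negligible and $\inf C\geq0$.
\end{defn}

Enlargements are closed under composition, and they are injective on $\rH^0$.

\begin{lemma}\label{lem:step}
Let $M$ be admissible.
\begin{enumerate}
\item If $n\geq1$, there is an enlargement $M\to M'$ with $M'$ admissible that induces zero on $\rH^*(h_L-)_{<-\ell}$. The same holds with $h_R$ in place of $h_L$.
\item If $n=0$ and $s<0$, there is an enlargement $M\to M'$ with $M'$ admissible that induces zero on $\rH^*(-)_s$.
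\end{enumerate}
\end{lemma}

\begin{proof}
The definitions are symmetric in the two sides, so in (1) we treat only $h_L$. We first choose a map of left modules $N\to M$ such that
\begin{equation}\label{eq:cell}
\inf N\geq1,\qquad\inf h_LN\geq m+1,\qquad\Hom_{\cD(B)}(N,Y)=0\ \text{ for all pure }Y.
\end{equation}
In case (1), take $N=N(M)$. If $\rH^i(h_LM)_j\neq0$ and $j\leq-\ell-1$, then (c) gives $i\geq n+\ell+1=m+1$. So \eqref{eq:cell} follows from Lemma \ref{lem:N}. In case (2), take $N=B\ot M_s$. Then $\inf M_s\geq-s\geq1$ by (b), and pure objects live in degrees $\geq0$. So \eqref{eq:cell} holds again. In both cases $N$ lives in degrees $\geq\min(0,1-\ell)$.

Let $M_+$ be the cone of the induced bimodule map $N\ot A\to M$, and put $M'=(M_+)^\sharp$. The map $M\to M_+$ already induces zero on the required cohomology, because that cohomology comes from $N$. By \eqref{eq:cell} and adjunction, $M\to M_+$ is an enlargement. Since $A$ is Gorenstein,
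\begin{equation}\label{eq:induced}
h_L(N\ot A)=h_LN\ot A,\qquad h_R(N\ot A)\cong N(\ell)[-m],\qquad h_Lh_R(N\ot A)\cong h_LN(\ell)[-m].
\end{equation}
As $M$ is saturated, the three functors $h_L$, $h_R$ and $h_Lh_R$ agree on $M_+$ and on $N\ot A[1]$ in degrees $>-\ell$. By \eqref{eq:cell} and \eqref{eq:induced}, their values on $N\ot A[1]$ have infimum at least $m$, $m$ and $2m$, respectively. Since $2m\geq m+1$, the object $M_+$ satisfies \eqref{eq:hyp}. Hence $M_+\to M'$ is an enlargement whose cone $W[1]$ lives in degrees $\geq1-\ell$ and has $\lambda(W[1])\geq n$.

It follows that $M\to M'$ is an enlargement, and that $M'$ is saturated and satisfies (a). By Lemma \ref{lem:local}(1), $W[1]$ satisfies (b) and (c). It remains to verify (b) and (c) for $M_+$. We use the following remark on complexes of graded vector spaces. If $f:X'\oplus X''\to X$ is injective on $\rH^*(X')$, then
\begin{equation}\label{eq:cone}
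\lambda(\cone f)\geq\min\{\lambda(X),\ \lambda(X'')-1\}.
\end{equation}

In case (2), write $N\ot A=M_s\oplus\big(M_s\ot(B\ot A)_{>0}\big)$. The second summand has $\lambda\geq1$. So \eqref{eq:cone}, applied in negative degrees, gives (b), and (c) is vacuous.

In case (1), write $N\ot A=N\oplus(N\ot A_{>0})$. By Lemma \ref{lem:N}(1), $N_{<0}\cong M_{<0}$. Thus $\lambda((N\ot A_{>0})_{<0})\geq n+1$, and \eqref{eq:cone} gives (b). By Lemma \ref{lem:N}(2), $h_LN\to h_LM$ is injective on cohomology. Thus $\lambda(h_LN\ot A_{>0})\geq n+1$, and \eqref{eq:cone} gives $\lambda(h_LM_+)\geq n$. Finally, $\lambda(N_{\geq0})\geq\inf N\geq1$ and $\lambda(N_{<0})\geq n\geq1$. By \eqref{eq:induced},
\[
\lambda(h_R(N\ot A))=\lambda(N)+m-\ell\geq n+1,
\]
and so $\lambda(h_RM_+)\geq n$. This proves (c).
\end{proof}

We write $\Ext^i_{B\text{-}A}$ for extensions in the category of graded bimodules and maps of degree zero.

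\begin{proposition}\label{prop:free}
Let $P=\cG(A,B)\ot A$ be the bifree bimodule associated to the regular $\cG(A,B)$-module. Then $B\ot A$ embeds in $P$, and $\Ext^i_{B\text{-}A}(P,Y)=0$ for all $i>0$ and all bifree $Y$.
\end{proposition}

\begin{proof}
We have $h_L(B\ot A)\cong A(\ell)[-m]$, $h_R(B\ot A)\cong B(\ell)[-m]$ and $h_Lh_R(B\ot A)\cong\kk(2\ell)[-2m]$. So $B\ot A$ satisfies \eqref{eq:hyp} as well as (a), (b) and (c). By Lemmas \ref{lem:sat} and \ref{lem:local}(1), $M^{(0)}=(B\ot A)^\sharp$ is admissible and $B\ot A\to M^{(0)}$ is an enlargement. Lemma \ref{lem:step} produces a sequence of enlargements of admissible objects
\[
M^{(0)}\to M^{(1)}\to M^{(2)}\to\cdots.
\]
If $n\geq1$, we alternate between $h_L$ and $h_R$. If $n=0$, we use each $s<0$ infinitely often. Let $M$ be the homotopy colimit. By the uniform bounds in (a), it lies in $\cD$, and the functors $\rH^*h_L$ and $\rH^*h_R$ commute with the colimit. So $M$ is saturated. If $n\geq1$, then $M$ is pure by construction. If $n=0$, then $M$ lives in degrees $\geq0$. By \eqref{eq:koszul} and Lemma \ref{lem:type}(2), $h_LM$ and $h_RM$ then live in degrees $\geq-m=-\ell$, so $M$ is again pure.

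All the maps are enlargements. Hence $B\ot A\to\rH^0(M)$ is injective, and the Milnor exact sequence gives
\begin{equation}\label{eq:represent}
\Hom_{\cD}(M,Y)\cong\Hom_{\cD}(B\ot A,Y)=\rH^0(Y)_0\qquad\text{for all pure }Y.
\end{equation}
The truncation $\tau^{\geq1}M$ has bifree cohomology, so it is pure. By \eqref{eq:represent}, the canonical map $M\to\tau^{\geq1}M$ is zero. Thus $M=\rH^0(M)$ is a bifree bimodule. On bifree bimodules it represents the functor $Y\mapsto Y_0$, so $M\cong P$ by Lemma \ref{lem:bifree}. Applying \eqref{eq:represent} to $Y[i]$ gives the last assertion.
\end{proof}

\begin{thm}\label{thm:connected}
The cogroupoid $\cG_{m|n}$ is connected for all $m,n\geq0$.
\end{thm}

\begin{proof}
For $m\geq1$, Proposition \ref{prop:free} shows that $\cG(A,B)\neq0$. If $m=0$ and $n\geq1$, then $A^\dagger$ and $B^\dagger$ have type $(n|0)$, and we conclude by Lemma \ref{lem:dual}. The only algebra of type $(0|0)$ is $\kk$, by Lemma \ref{lem:type}(2).
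\end{proof}

\subsection{Quantum-symmetric equivalence classes}

\begin{thm}\label{thm:main}
Let $A$ be Koszul Gorenstein of type $(m|n)$ and let $H=\uaut(A)$. For a graded algebra $B$, the following are equivalent.
\begin{enumerate}
\item $B$ is Koszul Gorenstein of type $(m|n)$.
\item $B$ is quantum-symmetrically equivalent to $A$.
\item $B\cong A\cotens_HT$ for some left $H$-Galois object $T$.
\end{enumerate}
In (3) we have $T\cong\cG(A,B)$. Consequently, $T\mapsto A\cotens_HT$ is a bijection from isomorphism classes of left $H$-Galois objects to isomorphism classes of Koszul Gorenstein algebras of type $(m|n)$.
\end{thm}

\begin{proof}
Assume (1) and put $T=\cG(A,B)$. By Proposition \ref{prop:cogroupoid} and Theorems \ref{thm:connected} and \ref{thm:bichon}, the functor $-\cotens_HT$ is a monoidal equivalence $\comod(H)\to\comod(\uaut(B))$. By the definition of $\Delta$, the universal map $\rho$ is a map of graded $\uaut(B)$-comodule algebras $B\to A\cotens_HT$. The composite of $\rho\ot T$ with the bijection \eqref{eq:descent} is given by the invertible matrices $\mathbb A_j$. Since $T\neq0$, the map $\rho$ is bijective. This proves (2). Next, (2) implies (3), because an equivalence followed by the forgetful functor is a fiber functor.

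Now let $T$ be any left Galois object, let $F=-\cotens_HT$, and put $B=F(A)$. Since $F$ is exact and monoidal, $B$ is a quadratic algebra with $K_p(B)=F(K_p(A))$, and $F$ takes the Koszul complex of $A$ to that of $B$. So $B$ is Koszul. The antipode of $H$ is bijective, so finite-dimensional comodules have duals on both sides. Using the appropriate dual in each case, the complexes $K_\bullet(A)^*\ot A$ and $A\ot K_\bullet(A)^*$ that compute $\Ext_A(\kk,A)$ and $\Ext_{A^\op}(\kk,A)$ are complexes of comodules. Indeed, their differentials are composites of evaluations, coevaluations, the multiplication of $A$, and the inclusions of $K_{p+1}(A)$ in $A_1\ot K_p(A)$ and in $K_p(A)\ot A_1$, respectively. For the same reason, $F$ takes them to the corresponding complexes of $B$. The functor $F$ is exact, and it takes one-dimensional comodules, which are invertible objects, to one-dimensional spaces. Hence $B$ is Gorenstein of type $(m|n)$, and (3) implies (1).

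Finally, the inclusion $B\subseteq A\ot T$ is a $T$-isomorphism by \eqref{eq:descent}. It induces an algebra map $\cG(A,B)\to T$. This map is $H$-colinear because $B$ lies in the cotensor product, so it is an isomorphism of Galois objects.
\end{proof}

A projective variety may have no automorphisms. In contrast, its quantum symmetries act irreducibly when its coordinate ring is Koszul Gorenstein.

\begin{Cor}
Let $\kk$ have characteristic zero and let $A$ be Koszul Gorenstein. Then every nonzero $A_j$ is a simple $\uaut(A)$-comodule.
\end{Cor}

\begin{proof}
By Theorem \ref{thm:main}, we may take $A=S_{m|n}$. The bosonization of the coordinate ring of the supergroup $\mathrm{GL}(m|n)$ coacts on $A$, so every $\uaut(A)$-subcomodule is stable under $\mathfrak{gl}(m|n)$. In characteristic zero, the nonzero supersymmetric powers of $\kk^{m|n}$ are irreducible over $\mathfrak{gl}(m|n)$.
\end{proof}

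\section{Cohomology of the universal quantum groups and 2-cocycle twists}

In this section, we draw consequences from the vanishing statement in Proposition \ref{prop:free}.

\subsection{Cohomology and global dimension}

\begin{thm}\label{thm:ext}
Let $A$ and $B$ be Koszul Gorenstein of type $(m|n)$ with $m\geq1$. For all left $\cG(A,B)$-modules $U,U'$ and all $i\geq0$,
\[
\Ext^i_{\cG(A,B)}(U,U')\cong\Ext^i_{B\text{-}A}(U\ot A,U'\ot A).
\]
In particular, $\Ext^i_{\uaut(A)}(\kk,\kk)\cong\HH^i(A)_0$.
\end{thm}

\begin{proof}
Both sides are $\delta$-functors of $U$. They agree for $i=0$ by Lemma \ref{lem:bifree}. For $i>0$, both vanish on free modules $U$, by Proposition \ref{prop:free}. Hence they are isomorphic. When $B=A$, the trivial module $\kk$ corresponds to the regular bimodule $A$.
\end{proof}

\begin{Cor}\label{cor:gldim}
If $A$ is Koszul AS-regular of dimension $m$, then $\uaut(A)$ has global dimension $m$.
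\end{Cor}

\begin{proof}
We may assume $m\geq1$. A bifree $A$-bimodule $M$ has the projective bimodule resolution $A\ot K_\bullet(A)\ot M$, of length $m$. So the global dimension is at most $m$ by Theorem \ref{thm:ext}. The global dimension of a Hopf algebra is the projective dimension of $\kk$, which cannot increase under field extension. For the lower bound we may therefore assume that $\kk$ is algebraically closed. For the polynomial ring $S=S_{m|0}$, we have $\HH^m(S)_0=\Lambda^mS_1^*\ot S_m\neq0$, so $\uaut(S)$ has global dimension $m$. By a result of Bichon \cite[Theorem 1.2]{Bichon26}, based on work of Ren and Zhu \cite{RZ}, two Hopf algebras with bijective antipodes, finite global dimensions and monoidally equivalent comodule categories have the same global dimension. This applies to $\uaut(A)$ and $\uaut(S)$.
\end{proof}

\subsection{Deformations and 2-cocycle twists}

Let $\cO=\kk[[\pi]]$ and $\cO_e=\cO/(\pi^e)$. A \emph{graded formal deformation} of $A$ is a graded $\cO$-algebra $\mathcal A$ whose components are free of finite rank, with $\mathcal A/\pi\mathcal A=A$.

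\begin{proposition}\label{prop:deform}
Let $A$ be Koszul Gorenstein of type $(m|n)$ with $m\geq1$, and let $H=\uaut(A)$. Every graded formal deformation $\mathcal A$ of $A$ is isomorphic to $(A\ot\cO)_\sigma$ for some 2-cocycle $\sigma:H\ot H\to\cO$.
\end{proposition}

\begin{proof}
Let $\cZ$ be the universal $\cO$-algebra with a graded $\cO$-algebra map $\rho:\mathcal A\to A\ot\cZ$ whose matrices are invertible. Composing $\rho$ with the coaction on $A$ makes $\cZ$ a left $H$-comodule algebra. The image of $\rho$ lies in $A\cotens_H\cZ$, and $\cZ/\pi\cZ=H$.

We claim that $\pi^e\notin\pi^{e+1}\cZ$ for all $e\geq0$. Let $P=H\ot A$ be as in Proposition \ref{prop:free}, and let $E=A\ot\End_\kk(H)$ be its graded endomorphism algebra as a right $A$-module. Suppose that the left action $A\to E$ has been lifted to a graded $\cO$-algebra map $\mathcal A\to E\ot\cO_e$. Lift it further to a graded $\cO$-linear map into $E\ot\cO_{e+1}$. The failure of multiplicativity is $\pi^e$ times a Hochschild 2-cocycle $A\ot A\to E$ of degree zero. Since $P$ is free on the right, the bar resolution and Proposition \ref{prop:free} give
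\[
\HH^2(A,E)_0=\Ext^2_{A\text{-}A}(P,P)=0.
\]
So the lift can be corrected to an algebra map. Its matrices are invertible, because they are invertible modulo $\pi$. By induction, there are $\cO$-algebra maps $\cZ\to\End_\kk(H)\ot\cO_{e+1}$ for all $e$, which proves the claim.

The kernel $J$ of the surjection $H\to\pi^e\cZ/\pi^{e+1}\cZ$ is thus a proper ideal, and $\Delta(J)\subseteq H\ot J$. For $x\in J$ we have $\varepsilon(x)1=\sum S(x_1)x_2\in J$. So $\varepsilon(J)=0$, and then $x=\sum x_1\varepsilon(x_2)=0$. Hence $\pi^e\cZ/\pi^{e+1}\cZ\cong H$ for all $e$. As $H$ is an injective comodule, we can choose compatible colinear sections $H\to\cZ/\pi^e\cZ$ of the projections onto $H$. They extend to compatible isomorphisms $H\ot\cO_e\cong\cZ/\pi^e\cZ$ of comodules and of $\cO$-modules. The unit is coinvariant, so after rescaling by a unit of $\cO$ we may assume that these isomorphisms send $1$ to $1$.

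The product transported to $H\ot\cO_e$ is colinear. It therefore has the form $\sum x_1y_1\,\sigma_e(x_2,y_2)$ for a unique $\sigma_e:H\ot H\to\cO_e$. Let $\sigma=\varprojlim\sigma_e$. Associativity and unitality say that $\sigma$ satisfies the cocycle identities, and $\sigma$ is convolution invertible because $\sigma\equiv\varepsilon\ot\varepsilon$ modulo $\pi$. Finally, $\rho$ induces compatible algebra maps
\[
\mathcal A\to A\cotens_H(\cZ/\pi^e\cZ)\cong(A\ot\cO_e)_{\sigma_e}.
\]
Their limit $\mathcal A\to(A\ot\cO)_\sigma$ is the identity modulo $\pi$, so it is an isomorphism.
\end{proof}

For Koszul Gorenstein algebras $A$ and $B$ of the same type, write $A\approx B$ if the fiber functor $-\cotens_{\uaut(A)}\cG(A,B)$ preserves dimensions.

\begin{lemma}\label{lem:approx}
The following are equivalent.
\begin{enumerate}
\item $A\approx B$.
\item $B\cong A_\sigma$ for a 2-cocycle $\sigma$ on $\uaut(A)$.
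\item $B\cong A_\sigma$ for a 2-cocycle $\sigma$ on some Hopf algebra that coacts on the graded algebra $A$.
\end{enumerate}
Moreover, $\approx$ is an equivalence relation, and $A\approx B$ holds if it holds after a field extension.
\end{lemma}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{lem:cleft} and Theorem \ref{thm:main}. Conditions (2) and (3) are equivalent because cocycles can be pulled back to $\uaut(A)$. By Theorem \ref{thm:main}, a fiber functor is determined by the image of $A$. So the equivalence from $A$ to $B$, followed by the fiber functor from $B$ to $C$, is the fiber functor from $A$ to $C$. This gives transitivity, and taking $C=A$ gives symmetry. Finally, $\cG(A,B)$ and the cotensor product commute with field extension.
\end{proof}

\begin{thm}\label{thm:twist}
Let $A$ and $B$ be commutative Koszul Gorenstein algebras. Then $B\cong A_\sigma$ for a 2-cocycle $\sigma$ on $\uaut(A)$ if and only if $A$ and $B$ have the same Hilbert series.
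\end{thm}

\begin{proof}
Twisting does not change the Hilbert series. Conversely, suppose that the Hilbert series agree. Then $A$ and $B$ have the same type $(m|n)$, by Example \ref{ex:types}. By Lemma \ref{lem:approx}, we may assume that $\kk$ is algebraically closed.

Choose a regular sequence $x_1,\dots,x_m\in A_1$. Then $A$ is free over $\kk[x_1,\dots,x_m]$. The quotient $\overline A=A/(x_1,\dots,x_m)$ is Koszul \cite[Chapter 2, \S5]{PP} and Gorenstein of type $(0|n)$. The algebra
\[
\mathcal A=A\ot_{\kk[x_1,\dots,x_m]}\cO[u_1,\dots,u_m],\qquad x_i\mapsto\pi u_i,
\]
is a graded formal deformation of $\overline A\ot S_{m|0}$, and $\mathcal A[\pi^{-1}]\cong A\ot\kk((\pi))$. By Proposition \ref{prop:deform} and Lemma \ref{lem:approx}, we get $A\approx\overline A\ot S_{m|0}$. (For $m=0$ there is nothing to prove here.) Likewise, $B\approx\overline B\ot S_{m|0}$.

The algebras $\overline A^\dagger$ and $\overline B^\dagger$ are Koszul AS-regular of dimension $n$ and have the same Hilbert series. Over an algebraically closed field, two such algebras are 2-cocycle twists of each other, by \cite[Theorem H]{Twist}. So there is a Hopf algebra $H$ coacting on $\overline A^\dagger$, and a 2-cocycle $\sigma$ on $H$, such that $F=-\cotens_HH_\sigma$ takes $\overline A^\dagger$ to $\overline B^\dagger$. If $C=TV/(R)$ is a quadratic comodule algebra, then so is $C^\dagger$: it is generated by the dual comodule $V^*$, and its relations are the kernel of the map $V^*\ot V^*\to R^*$ dual to $R\to V\ot V$ in $\comod(H)$. This construction commutes with fiber functors. Hence $\overline B\cong F(\overline A)=\overline A_\sigma$. Letting $H$ coact trivially on $S_{m|0}$, we obtain $\overline A\ot S_{m|0}\approx\overline B\ot S_{m|0}$. Thus $A\approx B$.
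\end{proof}

\begin{Ex}
The canonical rings in Example \ref{ex:types}(2) have Hilbert series
\[
\frac{1+(g-2)t+(g-2)t^2+t^3}{(1-t)^2},
\]
where $g$ is the genus. So all those of a given genus arise from any one of them by 2-cocycle twisting. Likewise, any two K3 surfaces of the same degree with Koszul section rings differ by a twist. Every complete intersection of $n$ quadrics in $m+n$ variables is a twist of $\kk[x_1,\dots,x_{m+n}]/(x_1^2,\dots,x_n^2)$.
\end{Ex}

\begin{remark}
Commutativity is used in Theorem \ref{thm:twist} only to read off the type and to find the regular sequence. We do not know whether two noncommutative Koszul Gorenstein algebras of the same type $(m|n)$, with $m,n\geq1$, must be 2-cocycle twists of each other when their Hilbert series agree. They are always quantum-symmetrically equivalent, by Theorem \ref{thm:main}.
\end{remark}

\end{document}
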